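\documentclass[11pt,leqno]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\numberwithin{equation}{section}

\title[On Bernstein's inequality over local function fields]{On Bernstein's inequality for mod $p$ representations of reductive groups over local function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F=\F_q((t))$ have characteristic $p$, and let $G$ be the group of $F$-points of a split, simply connected, almost simple group with dual Coxeter number $h^\vee$. Bernstein's inequality would say that a non-trivial admissible mod $p$ representation of $G$ has Gelfand--Kirillov dimension at least $h^\vee-1$. We show that it is false: for $p=2$ and $r\ge7$, the group $\Spin_{2r+1}(F)$ has an infinite dimensional irreducible admissible representation of Gelfand--Kirillov dimension less than $1.7r<2r-2$.

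On the other hand we prove that the inequality becomes true in the limit $p\to\infty$, for every root system, with an explicit error term independent of $q$. For $\SL_N$ the limiting bound is the best possible. The proof bounds the growth of finitely generated subrepresentations, and for that growth an example shows that an error term is needed at every prime.
\end{abstract}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{}
We fix a prime $p$, a power $q=p^f$, the field $F=\F_q((t))$ and its ring of integers $\cO$. Let $\mathbf G$ be a split, simply connected, almost simple group over $\F_q$. Put $G=\mathbf G(F)$, and let $K_n$ be the $n$-th congruence subgroup of $K=\mathbf G(\cO)$. The size of a non-zero smooth representation $\pi$ of $G$ over a field $R$ is measured by its lower and upper Gelfand--Kirillov dimensions
\[
d^-(\pi)=\liminf_{n\to\infty}\frac{\log_q\dim\pi^{K_n}}{n},\qquad
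d^+(\pi)=\limsup_{n\to\infty}\frac{\log_q\dim\pi^{K_n}}{n}.
\]
Put $D=h^\vee-1$, where $h^\vee$ is the dual Coxeter number. This is half the dimension of the minimal nilpotent orbit in the complex Lie algebra of the same type. By \emph{Bernstein's inequality} we mean the assertion that $d^-(\pi)\ge D$ for every admissible $\pi$ on which $G$ acts non-trivially. We ask whether it holds when $R$ has characteristic $p$.

\subsection{}
The question is modelled on the case of $p$-adic fields. For irreducible complex representations, the local character expansion shows that the Gelfand--Kirillov dimension is half the dimension of a nilpotent orbit. This is surveyed in \cite[\S16]{Vig}, where it is suggested that such a dimension may exist for all local fields and all coefficient fields. For Iwasawa algebras with $p$-adic coefficients, the lower bound given by the minimal orbit is due to Ardakov and Wadsley \cite{AW}; see \cite{AJ} for non-split groups.

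With mod $p$ coefficients, over a finite extension $E$ of $\mathbb Q_p$, the work of Hu, Morra and Schraen \cite{HMS} suggests the inequality for $\mathrm{GL}_2(E)$. Timmins \cite{Tim} excludes canonical dimension one when $E\ne\mathbb Q_p$. Zhao \cite{Zhao} obtains the expected dimension for $\mathrm{GL}_2(E)$, $p\geq 3$, under a Casimir annihilation condition. These papers work with noetherian Iwasawa algebras, whereas over $F$ the algebra $R[[K_1]]$ is not noetherian. We do not know of a published treatment of the question over $F$.

\subsection{}
Our first result answers it in the negative.

\begin{theorem}\label{thm:A}
Let $p=2$, let $R$ be a field of characteristic $2$, and let $G=\Spin_{2r+1}(F)$, $r\ge2$. There is an infinite dimensional irreducible admissible $R$-representation $\pi$ of $G$ with
\[
d^+(\pi)\le r\log_2(1+\sqrt5)<1.7\,r .
\]
As $D=2r-2$, Bernstein's inequality fails for every $r\ge7$ and every $q=2^f$.
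\end{theorem}

The representation is found in a fermionic Fock space (\S\ref{S:spin}).

\subsection{}
In the opposite direction we show that, for a fixed root system, any failure disappears as $p$ grows. We bound a smaller invariant. Let $G_{\le n}$ be the union of the double cosets $K\lambda(t)K$, for the cocharacters $\lambda$ with $|\langle\alpha,\lambda\rangle|\le n$ for all roots $\alpha$. Define the growth exponents
\[
\gamma^-(\pi)=\sup_X\liminf_{n\to\infty}\frac{\log_q\dim\langle G_{\le n}X\rangle}{n},\qquad
\gamma^+(\pi)=\sup_X\limsup_{n\to\infty}\frac{\log_q\dim\langle G_{\le n}X\rangle}{n},
\]
where $X$ runs through the finite subsets of $\pi$ and the brackets denote the linear span. One has $\gamma^\pm(\pi)\le d^\pm(\pi)$.

\begin{theorem}\label{thm:B}
Let $R$ be a field of characteristic $p$, and $\pi$ a smooth $R$-representation on which $G$ acts non-trivially. Then
\[
d^-(\pi)\ \ge\ \gamma^-(\pi)\ \ge\ D\Bigl(1-\frac{\log(400\,D\log p)}{\log p}\Bigr).
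\]
\end{theorem}

For $G=\SL_N(F)$ we have $D=N-1$, and this is the Gelfand--Kirillov dimension of the space of locally constant functions on $\mathbb P^{N-1}(F)$. So the infimum of the Gelfand--Kirillov dimensions of the non-trivial admissible mod $p$ representations of $\SL_N(F)$ tends to $N-1$ as $p\to\infty$, uniformly in $f$.

The proof has two parts. In \S\ref{S:chain} we follow pro-$p$ Iwahori invariants along an apartment of the tree of $\SL_2$. This produces long monomials, in the group algebra of the highest root subgroup, which do not kill $\pi$. In \S\ref{S:bound} we use commutators to exchange these monomials for many linearly independent operators. The last step, where a space is bounded below by the square root of the dimension of an algebra acting faithfully on it, is borrowed from Joseph's proof of Bernstein's inequality for the Weyl algebra \cite[Chapter 9]{Cou}.

\subsection{}
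Finally, in \S\ref{S:cell}, we show that the bound on $\gamma^-$ needs an error term for every $p$.

\begin{theorem}\label{thm:C}
For every $q=p^f$ and every field $R$ of characteristic $p$, the group $\SL_2(F)$ has a non-trivial irreducible smooth $R$-representation $\pi$ with $\gamma^+(\pi)\le1-10^{-8}/\log p$.
\end{theorem}

Thus for $\SL_2(F)$ the infimum of the growth exponents lies between $1-(6+\log\log p)/\log p$ and $1-10^{-8}/\log p$. Theorem \ref{thm:C} makes no assertion on admissibility or on $d^\pm(\pi)$. In particular we do not decide whether the exact inequality $d^-(\pi)\ge D$ can fail when $p$ is odd.

\section{Notation and preliminaries}

\subsection{The group $G$ and its congruence subgroups}\label{S:G}
Fix a split maximal torus $\mathbf T$ and a Borel subgroup containing it. Let $\theta$ be the highest root, $x_\alpha$ the root homomorphisms, and $X_\alpha$ the corresponding Chevalley vectors in the $\F_q$-Lie algebra $\mathfrak g$ of $\mathbf G$. We have $\langle\alpha,\theta^\vee\rangle\le1$ for $\alpha\ne\theta$, with equality for exactly $2D-2$ roots. The group $G$ is perfect, and its proper normal subgroups are central \cite{St}. In particular its finite dimensional smooth representations are trivial.

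For $n\geq1$, the group $K_n$ is generated by $\mathbf T(1+t^n\cO)$ and the $x_\alpha(t^n\cO)$. Hence $G_{\le n}\pi^{K_a}\subset\pi^{K_{n+a}}$ for $a\geq 1$, which gives $\gamma^\pm\le d^\pm$. We also have $G_{\le n}G_{\le n'}\subset G_{\le n+n'}$. The numbers $\gamma^\pm$ do not increase on passing to a subquotient, and do not change under extension of $R$.

One has $[K_j,K_i]\subset K_{i+j}$. For $i\ge2$ there is an isomorphism $K_i/K_{i+2}\simeq t^i\mathfrak g\oplus t^{i+1}\mathfrak g$ sending $x_\alpha(a)$ to $aX_\alpha$. For $i,j\ge2$ the commutator $[y,g]=ygy^{-1}g^{-1}$ induces the Lie bracket
\begin{equation}\label{eq:bracket}
K_j/K_{j+2}\times K_i/K_{i+2}\to K_{i+j}/K_{i+j+2}.
\end{equation}
Indeed, in a faithful matrix representation, $[y,g]=1+(YX-XY)y^{-1}g^{-1}$ if $y=1+Y$ and $g=1+X$.

\begin{lemma}\label{lem:mautner}
In a smooth representation of $G$, a vector fixed by $\theta^\vee(t)$ is fixed by $G$.
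\end{lemma}
\begin{proof}
The stabilizer is open and contains $\theta^\vee(t)$, so it contains $x_\alpha(F)$ whenever $\langle\alpha,\theta^\vee\rangle\ne0$. These root subgroups generate a non-central subgroup which is normalized by the remaining ones. That subgroup is therefore $G$.
\end{proof}

\subsection{The groups $\F_q$ and $\SL_2(\F_q)$}\label{S:finite}
Assume $\F_q\subset R$. For $0\le u<q$ write $u=\sum_{l=0}^{f-1}u_lp^l$ in base $p$. Indices $l$ are read modulo $f$.

Let $(Z_{[u]})$ be the basis of the group algebra $R[\F_q]$ dual to the functions $c\mapsto c^u$, so that $[c]=\sum_uc^uZ_{[u]}$. The identity $[c][c']=[c+c']$ says that $Z_{[u]}Z_{[v]}$ equals $\binom{u+v}{u}Z_{[u+v]}$ if $u+v<q$, and $0$ otherwise. Put $Z_l=Z_{[p^l]}$. By Lucas' congruence,
\begin{equation}\label{eq:exp}
R[\F_q]=R[Z_0,\dots,Z_{f-1}]/(Z_l^p),\qquad
Z_{[u]}=\frac{Z^u}{\prod_lu_l!},\quad\text{where }Z^u=\prod_lZ_l^{u_l}.
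\end{equation}
Each $Z_l$ is an eigenvector for the action of $\F_q^\times$ on $R[\F_q]$.

The irreducible $R$-representations of $\SL_2(\F_q)$ are the $\sigma_\lambda=\bigotimes_l(\Sym^{\lambda_l}R^2)^{\mathrm{Frob}^l}$, for $0\le\lambda<q$ \cite[\S13]{St}. In $\sigma_\lambda$ the vectors fixed by the lower unipotent subgroup form a line $Rv$, on which $\mathrm{diag}(c,c^{-1})$ acts by $c^{-\lambda}$. Identify the upper unipotent subgroup with $\F_q$. The binomial formula shows that $Z^uv\ne0$ if and only if $u_l\le\lambda_l$ for all $l$. The vector $Z^\lambda v$ is fixed by the upper unipotent subgroup, and $\mathrm{diag}(c,c^{-1})$ acts on it by $c^\lambda$. The permutation representation on $\mathbb P^1(\F_q)$ is $\sigma_0\oplus\sigma_{q-1}$.

\section{A small representation of $\Spin_{2r+1}(F)$}\label{S:spin}

In this section $p=2$ and $r\ge2$. We use an infinite dimensional form of the spin module of a symplectic group in characteristic $2$ (see \cite{Gow} in finite dimension), constructed in the manner of the Weil representation \cite{Weil}.

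\subsection{The Fock space $S$}
Let $V$ be the $F$-vector space with basis $e_{\pm1},\dots,e_{\pm r}$, with the quadratic form $Q(\sum a_ie_i)=\sum_{i>0}a_ia_{-i}$. Its polar form $\langle\ ,\ \rangle$ is symplectic. Define $\psi:F\to\F_2$ by $\psi(\sum c_jt^j)=\Tr_{\F_q/\F_2}(c_{-1})$. Note that
\begin{equation}\label{eq:psi}
\psi(th^2)=\psi(h)\qquad(h\in F).
\end{equation}

Let $C$ be the Clifford algebra over $\F_2$ of the $\F_2$-quadratic space $(V,\psi\circ Q)$. The form $\psi\circ Q$ vanishes on $L=\bigoplus\cO e_i$ and on its complement $V^-=\bigoplus t^{-1}\F_q[t^{-1}]e_i$. So $S=C/CL$ is the exterior algebra $\Lambda(V^-)$ over $\F_2$, on which $V^-$ acts by multiplication and $L$ by contraction. We write $\mathbf 1\in S$ for the class of $1$. The $C$-module $S$ is simple, and the subspace killed by $L$ is $\F_2\mathbf 1$. Hence $\End_C(S)=\F_2$.

We grade $S$ by giving the vectors of $\bigoplus_i\F_qt^je_i$ the degree $-(2j+1)$. For every $j\in\mathbb Z$ these vectors act on $S$ by homogeneous operators of that degree. Each element of $S$ is killed by $t^nL$ for large $n$.

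Conversely, a simple $C$-module with a non-zero vector killed by some $t^nL$ is isomorphic to $S$. Indeed the finite group $L/t^nL$ acts on the space of such vectors by commuting operators of square zero, so some non-zero vector is killed by $L$.

For $g\in\Sp(V)$ the function $v\mapsto\psi(Q(gv)+Q(v))$ is additive and continuous. Put
\[
\alpha_g(v)=gv+\psi(Q(gv)+Q(v))\in C.
\]
Then $\alpha_g(v)^2=\psi(Q(v))$, so $\alpha_g$ extends to an endomorphism of $C$, and $\alpha_g\alpha_h=\alpha_{gh}$. By the preceding paragraph the twist of $S$ by $\alpha_g$ is isomorphic to $S$. As $\F_2^\times=\{1\}$, there is a unique linear automorphism $\rho(g)$ of $S$ with $\rho(g)c\rho(g)^{-1}=\alpha_g(c)$ for all $c\in C$. By uniqueness, $\rho$ is a representation of $\Sp(V)$.

If $gL=L$ then $\alpha_g(L)=L$, so $\rho(g)\mathbf 1=\mathbf 1$ and
\begin{equation}\label{eq:rho}
\rho(g)(v_1\cdots v_k\mathbf 1)=\alpha_g(v_1)\cdots\alpha_g(v_k)\mathbf 1\qquad(v_i\in V^-).
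\end{equation}
For any $n$, the differences $\alpha_g(v_i)-v_i$ lie in $t^nL$ when $g$ is close to $1$. For $n$ large they do not contribute to \eqref{eq:rho}, for degree reasons. Thus $\rho$ is smooth.

\subsection{Leading terms of the root elements}
Let $e\ne e'$ be among the basis vectors $e_{\pm i}$, with $\langle e,e'\rangle=0$. For $a\in F$ consider the long and short root elements of $\Sp(V)$
\[
\tau_{e}(a):v\mapsto v+ta^2\langle v,e\rangle e,\qquad
\eta_{e,e'}(a):v\mapsto v+a\langle v,e\rangle e'+a\langle v,e'\rangle e .
\]
Let $(c_s)$ and $(c_s^*)$ be bases of $\F_q$ over $\F_2$ which are dual for the trace form.

\begin{lemma}\label{lem:lead}
Let $a=ct^j$ with $c\in\F_q$ and $j\ge1$.
\begin{enumerate}
\item Up to terms of degree $<-(2j+1)$, the operator $\rho(\tau_e(a))-1$ is the action of $ae\in C$.
\item Up to terms of degree $<-2j$, the operator $\rho(\eta_{e,e'}(a))-1$ is the locally finite sum
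\begin{equation}\label{eq:quad}
\sum_{i+i'=j-1}\ \sum_s(cc_st^ie)(c_s^*t^{i'}e').
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $g=\tau_e(a)$ we have $Q(gv)+Q(v)=ta^2\langle v,e\rangle^2$. By \eqref{eq:psi},
\[
\alpha_g(v)=v+\psi(\langle v,ae\rangle)+ta^2\langle v,e\rangle e.
\]
For homogeneous $v$, the second term lowers the degree by $2j+1$ and the third by $2(2j+1)$. Expanding \eqref{eq:rho}, the part of degree $-(2j+1)$ is contraction with $ae$.

(2) The element $g=\eta_{e,e'}(a)$ preserves $Q$, and $g-1$ has degree $-2j$. By \eqref{eq:rho}, the part of degree $-2j$ of $\rho(g)$ is the operator $\partial$ determined by $\partial\mathbf 1=0$ and $\partial v+v\partial=(g-1)v$ for $v\in V^-$. The sum \eqref{eq:quad} kills $\mathbf 1$, because in each term the two factors commute and one of them lies in $L$. Its commutator with $v$ is $(g-1)v$, by the expansion $h=\sum_{i,s}\psi(c_s^*t^ih)\,c_st^{-1-i}$ of $h\in F$ and the same expansion with $c_s,c_s^*$ exchanged.
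\end{proof}

\subsection{The invariants of $K_n$}
Let $G=\Spin_{2r+1}(F)$. In characteristic $2$ there is the special isogeny $\Spin_{2r+1}\to\Sp_{2r}$ \cite[\S10]{St}, given by
\[
x_{\pm\varepsilon_i\pm\varepsilon_j}(a)\mapsto x_{\pm\varepsilon_i\pm\varepsilon_j}(a),\qquad
x_{\pm\varepsilon_i}(a)\mapsto x_{\pm2\varepsilon_i}(a^2).
\]
We follow it by conjugation by the similitude $e_i\mapsto te_i$, $e_{-i}\mapsto e_{-i}$ ($i>0$). This conjugation multiplies the parameter of a long root subgroup by $t^{\pm1}$, and that of a short root subgroup by $1$ or $t^{\pm1}$. We obtain a continuous homomorphism $\iota:G\to\Sp(V)$ such that $\iota(K_n)$ contains all the $\tau_e(t^n\cO)$ and all the $\eta_{e,e'}(t^{n+1}\cO)$. We let $G$ act on $S$ by $\rho\circ\iota$.

\begin{proposition}\label{prop:spin}
We have $\dim S^{K_n}\le\bigl(2(1+\sqrt5)^n\bigr)^{rf}$ for $n\geq 1$, and $S^G=0$.
\end{proposition}
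\begin{proof}
The component of highest degree of a vector fixed by $K_n$ is killed by the operators of Lemma \ref{lem:lead} (1) with $j\ge n$, and by those of Lemma \ref{lem:lead} (2) with $j\ge n+1$. So $\dim S^{K_n}$ is at most the dimension of the common kernel of these operators.

The common kernel of the first family is the exterior algebra on $\bigoplus_i\bigoplus_{j=1}^n\F_qt^{-j}e_i$. It is the linear dual of the algebra $\Lambda(L/t^nL)$. On it, when $j\ge n+1$, only the terms of \eqref{eq:quad} with $0\le i,i'<n$ act non-trivially. The common kernel of both families is thus dual to the quotient of $\Lambda(L/t^nL)$ by the ideal generated by these truncated sums.

Partition the $2r$ basis vectors into the $r$ orthogonal pairs $(e_i,e_{-(i+1)})$, with $i$ read modulo $r$. We keep only the relations attached to these pairs, and we extend scalars to $\F_q$. If $\epsilon_0,\dots,\epsilon_{f-1}$ are the primitive idempotents of $\F_q\otimes_{\F_2}\F_q$, the tensor $\sum_scc_s\otimes c_s^*$ becomes $\sum_lc^{2^l}\epsilon_l\otimes\epsilon_l$. Letting $c$ vary, we get one relation for each pair $(e,e')$, each $l$ and each $j$. For a given pair and a given $l$, put $z_{2i}=\epsilon_lt^ie$ and $z_{2i+1}=\epsilon_lt^ie'$. The quotient is then the tensor product of $rf$ copies of
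\[
A_n=\F_q[z_0,\dots,z_{2n-1}]\Big/\Bigl(z_k^2,\ \ \sum_{k<k',\ k+k'=2u+1}z_kz_{k'}\quad(n\le u\le2n-2)\Bigr).
\]

We bound $\dim A_n$ by difference conditions, as in \cite{FS}. Give $z_k$ the weight $k^2$. In the relation of index $u$, the only term of least weight is $z_uz_{u+1}$. A square-free monomial divisible by it can be rewritten as a sum of square-free monomials of larger weight. So $A_n$ is spanned by the square-free monomials containing no two consecutive variables among $z_n,\dots,z_{2n-1}$. Their number is $2^n$ times the $(n+2)$-nd Fibonacci number, which is at most $2^n\bigl((1+\sqrt5)/2\bigr)^{n+1}\le2(1+\sqrt5)^n$. This proves the inequality.

Let $s\in S^G$. The group $\iota(G)$ contains the element $h$ which multiplies $e_1,e_{-2}$ by $t$, multiplies $e_{-1},e_2$ by $t^{-1}$, and fixes the other basis vectors. It preserves $Q$, so $\alpha_h=h$ on $V$. The annihilator of $s$ in $V$ is an open subgroup stable under $h^{\pm1}$, so it contains $Fe_1$ and $Fe_{-1}$. There are $v\in Fe_1$ and $v'\in Fe_{-1}$ with $vv'+v'v=1$ in $C$. Therefore $s=0$.
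\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The representation $S\otimes_{\F_2}R$ is admissible and satisfies $d^+\le r\log_2(1+\sqrt5)$. Every non-zero subrepresentation has a non-zero vector fixed by the pro-$p$ group $K_1$. Choose one for which the dimension of the $K_1$-invariants is minimal. These invariants generate an irreducible subrepresentation $\pi$. It is non-trivial because $S^G=0$, hence infinite dimensional.
\end{proof}

\section{Pro-$p$ Iwahori invariants along an apartment}\label{S:chain}

Now $p$ is arbitrary and $\F_q\subset R$. For $j\in\mathbb Z$ consider the subgroups of $\SL_2(F)$
\[
P_j=\begin{pmatrix}\cO&t^j\cO\\t^{-j}\cO&\cO\end{pmatrix},\qquad
I_j=\begin{pmatrix}1+t\cO&t^j\cO\\t^{1-j}\cO&1+t\cO\end{pmatrix},\qquad
U_j=\begin{pmatrix}1&t^j\F_q\\0&1\end{pmatrix}.
\]
Under the reduction map $P_j\to\SL_2(\F_q)$, the inverse images of the upper and lower unipotent subgroups are $I_j$ and $I_{j+1}$. The group $U_j\simeq\F_q$ maps isomorphically onto the upper unipotent subgroup. We write $Z_{j,l}$ and $Z_j^u$ for the elements \eqref{eq:exp} of $R[U_j]$. The groups $P_j$ and $P_{j+1}$ generate $\SL_2(F)$.

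\begin{definition}
A {\bf $j$-vector} in a representation of $\SL_2(F)$ is a non-zero vector which is fixed by $I_j$ and is an eigenvector for the matrices $\mathrm{diag}(c,c^{-1})$, $c\in\F_q^\times$.
\end{definition}

The next proposition rests on the passage from the weight $\lambda$ at a vertex to the weight $q-1-\lambda$ at an adjacent vertex, which is familiar from \cite{BL,BP}.

\begin{proposition}\label{prop:chain}
Let $\pi$ be a smooth $R$-representation of $\SL_2(F)$ without non-zero invariants, and let $w\in\pi$ be a $(j+2)$-vector. There exist $0\le\lambda<q$, $u\in R[U_{j+1}]w$ and $\xi\in R[U_j]$ such that
\begin{enumerate}
\item $Z_{j+1,l}^{\lambda_l+1}u=0$ for all $l$;
\item $\xi\,Z_j^{q-1-\lambda}Z_{j+1}^\lambda u$ is a $j$-vector.
\end{enumerate}
\end{proposition}
\begin{proof}
Step 1. The space $M=R[P_{j+1}]w$ is a representation of $\SL_2(\F_q)$. It is a quotient of a representation $E$ induced from a character of the lower Borel subgroup. The space $E$ is the direct sum of $q+1$ lines which are permuted transitively. The $R[U_{j+1}]$-submodule generated by the canonical generator of $E$ is the sum of $q$ of these lines, and is free of rank one. The translates of this hyperplane have zero intersection, so it contains no non-zero subrepresentation. Hence either $M=E$ or $M=R[U_{j+1}]w$.

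If $M=E$, take $u=w$ and $\lambda=q-1$. Otherwise choose a subrepresentation $\sigma_\lambda\subset M$, and let $u\in\sigma_\lambda$ be a non-zero vector fixed by the lower unipotent subgroup. In both cases (1) holds and $w'=Z_{j+1}^\lambda u$ is a $(j+1)$-vector (\S\ref{S:finite}).

Step 2. We show that $Z_j^{q-1-\lambda}w'\ne0$. This is clear if $\lambda=q-1$. Assume $\lambda<q-1$. We are then in the second case of Step 1, and $w'$ has the character $c^\lambda$. The representation $M'=R[P_j]w'$ of $\SL_2(\F_q)$ is generated by $w'$, which is now fixed by the lower unipotent subgroup. By \S\ref{S:finite} it suffices to show that $M'$ has the quotient $\sigma_{q-1-\lambda}$.

If $\lambda\ne0$, an irreducible quotient $\sigma_\mu$ of $M'$ satisfies $-\mu\equiv\lambda$ modulo $q-1$, so $\mu=q-1-\lambda$. If $\lambda=0$, then $w'$ is fixed by $P_{j+1}$, hence not by $P_j$. So $M'$ is a non-trivial quotient of $\sigma_0\oplus\sigma_{q-1}$, and it has the quotient $\sigma_{q-1}$.

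Step 3. Let $\xi$ be a monomial in the $Z_{j,l}$ of maximal degree such that $\xi Z_j^{q-1-\lambda}w'\ne0$. This vector lies in $R[P_j]w'$, is an eigenvector for the diagonal matrices, and is killed by all the $Z_{j,l}$. It is therefore a $j$-vector.
\end{proof}

\section{The lower bound}\label{S:bound}

In this section $p\ge5$, $\F_q\subset R$ and $N=2D$. We view $U_j$ as the subgroup $x_\theta(t^j\F_q)$ of $G$, by the homomorphism $\SL_2\to\mathbf G$ attached to $\theta$.

\subsection{Representations of level $e$}
For $Y,X\in\mathfrak g$ let $\omega(Y,X)$ be the coefficient of $X_\theta$ in $[Y,X]$. Let $Y_1,\dots,Y_N$ be the vectors $X_\theta$, $[X_\theta,X_{-\theta}]$ and the $X_\alpha$ with $\langle\alpha,\theta^\vee\rangle=1$. The linear forms $\omega(Y_\beta,\cdot)$ are linearly independent. Indeed, as $p\ge5$, they are non-zero multiples of the form $\theta$ on the Cartan component, of the $X_\theta$-coordinate, and of the $X_{\theta-\alpha}$-coordinates respectively.

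\begin{definition}
Let $e\ge4$. A finite dimensional representation $W$ of $K_2$ has {\bf level $e$} if $K_{e+2}$, $\mathbf T(1+t^e\cO)$ and the $x_\alpha(t^e\cO)$ for $\alpha\ne\theta$ act trivially on $W$.
\end{definition}

On such a representation $K_e/K_{e+2}$ acts through its $X_\theta$-component $U_eU_{e+1}$, and this action commutes with $K_2$. We abbreviate $Z'_l=Z_{e,l}$ and $Z_l=Z_{e+1,l}$. For $i\ge2$, let $a_i(W)$ be the dimension of the image of $R[K_i]$ in $\End_R(W)$. It does not increase on passing to a subrepresentation.

\begin{proposition}\label{prop:layer}
Let $W$ have level $e$. Let $J\subset\{0,\dots,f-1\}$ be such that $Z_lW=0$ for $l\in J$. Put $\zeta_l=Z'_l$ for $l\in J$, $\zeta_l=Z_l$ for $l\notin J$, and $\zeta=\prod_l\zeta_l$. Then for $2\le i\le e-2$ and $0\le b\le p-1$,
\[
a_i(W)\ \ge\ \nu(b)^f\,a_{i+1}(\zeta^{b+2}W),\qquad\text{where }\ \nu(b)=\binom{N+b}{N}\Big/\binom{N+2}{2}.
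\]
\end{proposition}
\begin{proof}
Step 1. We define an algebra of multipliers. The ring
\[
\mathcal Z=R[U_eU_{e+1}]/(Z_l,\ l\in J)
\]
acts on $W$. Call \emph{relation} a function $\varphi:K_i/K_{e+2}\to\mathcal Z$ such that $\sum_g\varphi(g)g$ kills $W$. Let $\mathcal A$ be the set of functions $K_i/K_{e+2}\to\mathcal Z$ whose pointwise product with any relation is a relation. It is a $\mathcal Z$-algebra.

For $y\in K_{e-i}$ and $g\in K_i$, the commutator $[y,g]\in K_e$ acts on $W$ by its $X_\theta$-component $\chi_y(g)\in\mathcal Z$. As $ygy^{-1}=[y,g]g$, conjugating a relation by $y$ multiplies it by $\chi_y$. Hence $\chi_y\in\mathcal A$.

Step 2. Write $t^iX(g)+t^{i+1}X'(g)$ for the class of $g$ in $K_i/K_{i+2}$. Put $s_\beta(g)=\omega(Y_\beta,X(g))$ and $s'_\beta(g)=\omega(Y_\beta,X'(g))$. The map $s=(s_\beta):K_i/K_{i+1}\to\F_q^N$ is surjective. The ideal $\mathfrak c_l=(Z_{l-1},Z'_{l-1})^{p-1}$ of $\mathcal Z$ satisfies $\mathfrak c_l^3=0$. We claim that, for all $l$ and $\beta$, the algebra $\mathcal A$ contains a function
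\begin{equation}\label{eq:Delta}
\Delta_{l,\beta}=\zeta_l\,s_\beta^{p^l}+\epsilon_{l,\beta},\qquad\text{where $\epsilon_{l,\beta}$ takes values in $\mathfrak c_l$.}
\end{equation}

Let $c\in\F_q$, and take $y$ of class $ct^{e-i+1}Y_\beta$, then of class $ct^{e-i}Y_\beta$, in $K_{e-i}/K_{e-i+2}$. By \eqref{eq:bracket} the corresponding functions $\chi_y$ are
\[
\sum_{u=0}^{q-1}c^us_\beta^uZ_{[u]}\qquad\text{and}\qquad
\sum_{u,v=0}^{q-1}c^{u+v}s_\beta^u(s'_\beta)^vZ'_{[u]}Z_{[v]}.
\]
Expand them, as functions of $c$, in the basis $1,c,\dots,c^{q-1}$. Each coefficient is an $R$-linear combination of functions $\chi_y$, so it lies in $\mathcal A$. If $l\notin J$, the coefficient of $c^{p^l}$ in the first sum gives \eqref{eq:Delta} with $\epsilon_{l,\beta}=0$.

If $l\in J$, take the coefficient of $c^{p^l}$ in the second sum. It collects the pairs $(u,v)$ with $u+v=p^l$ or $u+v=p^l+q-1$. The pair $(p^l,0)$ gives $Z'_ls_\beta^{p^l}$, and the pair $(0,p^l)$ gives $0$ in $\mathcal Z$. Put $l'=l$ if $l>0$, and $l'=f$ if $l=0$. For any other pair, the least non-negative residues of $u$ and $v$ modulo $p^{l'}$ have sum $p^{l'}$ or $p^{l'}-1$. This forces $u_{l'-1}+v_{l'-1}\ge p-1$, so $Z'_{[u]}Z_{[v]}\in\mathfrak c_l$. The claim is proved.

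Step 3. We interpolate. Let $\mathcal P_b$ be the space of polynomials over $R$ in variables $T_{l,\beta}$ which, for each $l$, have degree at most $b$ in $T_{l,1},\dots,T_{l,N}$. Its dimension is $\binom{N+b}{N}^f$. For $z\in\F_q^N$ let $\tilde z$ be the point $(z_\beta^{p^l})_{l,\beta}$. As $b\le p-1$, distinct monomials of $\mathcal P_b$ give distinct monomials in $z$ with all exponents less than $q$. So a non-zero element of $\mathcal P_b$ is non-zero at some $\tilde z$. The ideal
\[
\mathfrak a_z=\sum_l\bigl(T_{l,1}-z_1^{p^l},\dots,T_{l,N}-z_N^{p^l}\bigr)^3
\]
has codimension $\binom{N+2}{2}^f$. The quotient by it is a local ring onto which $\mathcal P_2$ surjects.

We construct points $z^{(j)}\in\F_q^N$ and polynomials $\Phi_j\in\mathcal P_{b+2}$, for $1\le j\le\lceil\nu(b)^f\rceil$, with
\begin{equation}\label{eq:interp}
\Phi_j\in\mathfrak a_{z^{(k)}}\quad(k<j),\qquad \Phi_j-1\in\mathfrak a_{z^{(j)}}.
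\end{equation}
As $j-1<\nu(b)^f$, some non-zero element of $\mathcal P_b$ satisfies the first conditions. Choose $z^{(j)}$ so that this element does not vanish at $\tilde z^{(j)}$. Multiplying it by an element of $\mathcal P_2$ inverse to it modulo $\mathfrak a_{z^{(j)}}$, we get $\Phi_j$.

Step 4. The expression $A_j=\zeta^{b+2}\Phi_j(\Delta_{l,\beta}/\zeta_l)$ is a polynomial in the $\zeta_l$ and the $\Delta_{l,\beta}$, so it defines an element of $\mathcal A$. Let $s(g)=z$, and expand $\Phi_j$ in the variables $T_{l,\beta}-z_\beta^{p^l}$. By \eqref{eq:Delta}, $A_j(g)$ is obtained by substituting $\epsilon_{l,\beta}(g)/\zeta_l$ for these variables and clearing denominators by $\zeta^{b+2}$. The monomials lying in $\mathfrak a_z$ contribute $0$, because $\mathfrak c_l^3=0$. So \eqref{eq:interp} gives
\[
A_j(g)=0\ \text{ if }s(g)=z^{(k)},\ k<j,\qquad A_j(g)=\zeta^{b+2}\ \text{ if }s(g)=z^{(j)}.
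\]

Choose $g_j\in K_i$ with $s(g_j)=z^{(j)}$. Choose $a_{i+1}(\zeta^{b+2}W)$ elements $h_k\in K_{i+1}$ which are linearly independent in $\End_R(\zeta^{b+2}W)$. We show that the $g_jh_k$ are linearly independent in $\End_R(W)$. Suppose that $\sum c_{jk}g_jh_k$ kills $W$, and let $j$ be the largest index with some $c_{jk}\ne0$. Multiplying this relation by $A_j$, we find that $\zeta^{b+2}g_j\sum_kc_{jk}h_k$ kills $W$. Then $\sum_kc_{jk}h_k$ kills $\zeta^{b+2}W$, a contradiction.
\end{proof}

\subsection{An inequality at each level}

\begin{theorem}\label{thm:finite}
Let $B\ge2$ and $b\ge0$ be integers with $B(b+2)\le(p-1)/2$. Let $\pi\ne0$ be a smooth $R$-representation of $G$ with $\pi^G=0$. There is $v\in\pi^{K_1}$ such that, for all even $n\geq 4$,
\[
\dim\langle G_{\le n}v\rangle\ \ge\ \nu(b)^{fBM/2},\qquad M=\Bigl\lfloor\frac{n-3}{B+2}\Bigr\rfloor.
\]
\end{theorem}
\begin{proof}
Let $v\ne0$ be fixed by the standard pro-$p$ Iwahori subgroup of $G$, and an eigenvector for $\mathbf T(\F_q)$. Write $n=2m$ and $w_0=\theta^\vee(t^m)v$. For the group $\SL_2(F)$ attached to $\theta$, this is an $n$-vector. It is also fixed by $\mathbf T(1+t\cO)$ and by $x_\alpha(t^{m+1}\cO)$ for $\alpha\ne\theta$. Hence $K_n$ acts trivially on $R[K]w_0$.

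By Lemma \ref{lem:mautner}, Proposition \ref{prop:chain} applies to $\pi$. Using it repeatedly we obtain $(n-2k)$-vectors
\[
w_k\in R[x_\theta(t^{n-2k}\cO)]\,w_0\qquad(0\le k\le M).
\]
Put $W_k=R[K_2]w_k$. We will prove that, for $0\le k<M$,
\begin{equation}\label{eq:step}
a_{2+kB}(W_k)\ \ge\ \nu(b)^{fB}\,a_{2+(k+1)B}(W_{k+1}).
\end{equation}

Put $e=n-2k-2$. From $(k+1)(B+2)\le n-3$ and $B\ge2$ we get
\begin{equation}\label{eq:range}
e\ge m+1,\qquad 1+(k+1)B\le e-2.
\end{equation}
The groups $\mathbf T(1+t^e\cO)$ and $x_\alpha(t^e\cO)$, $\alpha\ne\theta$, fix $w_0$. They commute with $x_\theta(t^e\cO)$ modulo $K_{2e}\subset K_n$, so they fix $w_k$. The group $x_\theta(t^{e+2}\cO)$ also fixes $w_k$, which is an $(e+2)$-vector. Thus $K_{e+2}$ fixes $w_k$. As $K_e/K_{e+2}$ is central in $K_2/K_{e+2}$, the representation $W_k$ has level $e$.

Let $\lambda,u,\xi$ be the data of Proposition \ref{prop:chain}, for $j=e$, which produce $w_{k+1}$ from $w_k$. Put
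\[
J=\{l\mid\lambda_l<(p-1)/2\},\qquad u'=\prod_{l\in J}Z_l^{\lambda_l}\,u,\qquad W'=R[K_2]u'\subset W_k.
\]
By Proposition \ref{prop:chain} (1), $Z_lW'=0$ for $l\in J$. Define $\zeta$ from $J$ as in Proposition \ref{prop:layer}. We have
\[
w_{k+1}=\xi\prod_l(Z'_l)^{p-1-\lambda_l}\prod_{l\notin J}Z_l^{\lambda_l}\;u'.
\]
Each $\zeta_l$ occurs here with exponent at least $(p-1)/2\ge B(b+2)$. Therefore $W_{k+1}\subset\zeta^{B(b+2)}W'$. For $0\le j<B$ apply Proposition \ref{prop:layer} to $\zeta^{j(b+2)}W'$ with $i=2+kB+j$, which is allowed by \eqref{eq:range}. Combining these $B$ inequalities gives \eqref{eq:step}.

As $W_M\ne0$, we deduce $(\dim W_0)^2\ge a_2(W_0)\ge\nu(b)^{fBM}$. Finally $W_0\subset\langle G_{\le n}v\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We may assume $p>400D\log p$, since otherwise the bound is not positive. We may extend $R$ so that it contains $\F_q$. As $G$ is perfect, the non-zero representation $\pi/\pi^G$ has no non-zero invariants, so we may assume $\pi^G=0$. Take
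\[
B=\lceil\log p\rceil\le2\log p,\qquad b=\Bigl\lfloor\frac{p-1}{2B}\Bigr\rfloor-2\ge0.
\]
Then $N+b\ge p/(8\log p)$. From $\binom{N+b}{N}\ge((N+b)/N)^N$ and $\binom{N+2}{2}\le3^N$ we get $\nu(b)\ge(p/(48D\log p))^{2D}$. Theorem \ref{thm:finite} gives
\[
\gamma^-(\pi)\ge\frac{B}{2(B+2)}\log_p\nu(b)\ge D\Bigl(1-\frac2{\log p}\Bigr)\Bigl(1-\frac{\log(48D\log p)}{\log p}\Bigr).
\]
The theorem follows because $2+\log48<\log400$.
\end{proof}

\section{Slow growth for $\SL_2(F)$}\label{S:cell}

In this section $G=\SL_2(F)$, $p$ is arbitrary and $\ell=p-1$. We write $e_1,e_2$ for the standard basis of $F^2$, and $V^-=(t^{-1}\F_q[t^{-1}])^2$.

\subsection{The characteristic function of the big cell}
Define $\phi:G\to\F_p$ by $\phi(g)=1$ if $g\cO^2\oplus V^-=F^2$, and $\phi(g)=0$ otherwise. It is right invariant by $K$. Its right translates span a smooth $R$-representation $\Pi$ of $G$. For $m\ge1$ and $a=\sum_{i=0}^{2m-1}a_it^i$ with $a_i\in\F_q$, put
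\[
g_a=\begin{pmatrix}1&a\\0&1\end{pmatrix}\begin{pmatrix}t^m&0\\0&t^{-m}\end{pmatrix},\qquad
L_a=g_a\cO^2=t^m\cO^2+\cO\,t^{-m}(ae_1+e_2).
\]
Let $r_m$ be the dimension of the span of the $q^{2m}$ vectors $g_a\phi$.

\begin{proposition}\label{prop:rank}
Put $\eta=10^{-3}$ and $c=\exp(-3\eta^2/32)$. Then $r_m\le2(cp)^{2fm}$ for $m\ge1/\eta$.
\end{proposition}

The number $r_m$ is also the dimension of the span of the functions $a\mapsto\phi(xg_a)$, for $x\in G$. It may be computed over $\F_q$. We will express these functions by determinants, as for the $\tau$-function of \cite{SW}. We then cut them into a part of large weight and a part of small weight, in the spirit of \cite{CLP}.

The space $E=t^{-m}\cO^2/t^m\cO^2$ has the basis $t^je_1,t^je_2$, $-m\le j<m$. The image of $L_a$ in $E$ has the basis $t^j(ae_1+e_2)$, $-m\le j<m$. We call \emph{minors} the maximal minors of the resulting $4m\times2m$ matrix, viewed in the polynomial ring $\F_p[a_0,\dots,a_{2m-1}]$.

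Give $a_i$ the weight $i$. A minor is then homogeneous, and its weight is $m$ plus the sum of the exponents $j$ of its rows. The largest weight is $m^2$, attained by the minor $\mu_0$ on the rows with $j\ge0$. For $\delta\ge0$, let $\mathcal M_\delta$ be the $\F_q$-span of the products of $\ell$ minors of total weight $\ell m^2-\delta$.

\begin{lemma}\label{lem:hilbert}
The dimension of $\mathcal M_\delta$ is at most the coefficient of $x^\delta$ in
\[
H(x)=\prod_{i=1}^{2m}(1-x^i)\Big/\prod_{i=1}^m(1-x^i)^4.
\]
\end{lemma}
\begin{proof}
Let $h=1+\sum_{i=1}^mh_it^{-i}$, where the $h_i$ are $2\times2$ matrices of indeterminates of degree $i$. Let $\mathcal Q$ be the quotient of the polynomial ring over $\F_q$ in these $4m$ indeterminates by the $2m$ coefficients of $\det h-1$, which have degrees $1,\dots,2m$. These coefficients and the $2m$ off-diagonal indeterminates have only the origin as common zero, because a product of two polynomials is $1$ only if both are constant. So they form a regular sequence, and $\mathcal Q$ has Hilbert series $H$.

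The minor $\mu_0$ is non-zero at $a$ exactly when $L_a$ is a complement to $V^-$. This holds for $a=t^m$, so $\mu_0\ne0$. We now work over the field $k=\F_q(a_0,\dots,a_{2m-1})$ of rational functions. Both $L_a\oplus t^{-1}k[t^{-1}]^2$ and $tL_a\oplus k[t^{-1}]^2$ are equal to $k((t))^2$. So $L_a\cap k[t^{-1}]^2$ maps isomorphically onto $L_a/tL_a$, and also onto $k^2$ by taking constant terms. As $L_a\subset t^{-m}k[[t]]^2$, it follows that $L_a$ has a $k[[t]]$-basis formed by the columns of a matrix $h$ of the above shape, with coefficients in $k$. Its determinant lies in $k[[t]]^\times\cap(1+t^{-1}k[t^{-1}])=\{1\}$. This defines a homomorphism $\mathcal Q\to k$.

The vectors $t^jhe_1,t^jhe_2$, $0\le j<m$, form another basis of the image of $L_a$ in $E\otimes k$. In this basis the maximal minor on the rows of $\mu_0$ is $1$, for a suitable ordering. So if $\mu$ is a minor of weight $m^2-\delta$, then $\mu/\mu_0$ is the maximal minor on the same rows in the new basis. It is a homogeneous polynomial of degree $\delta$ in the entries of the $h_i$. Hence $\mu_0^{-\ell}\mathcal M_\delta$ is contained in the image of the part of degree $\delta$ of $\mathcal Q$.
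\end{proof}

\begin{lemma}\label{lem:estimate}
Put $y=\eta\ell$. There is $s>0$ such that $\exp(sym^2)\,H(\exp(-s))\le(0.9p)^{2m}$.
\end{lemma}
\begin{proof}
Suppose $y\le1$. From $-\sum_{i\ge1}\log(1-\exp(-is))\le\pi^2/(6s)$ we get $\log H(\exp(-s))\le2\pi^2/(3s)$. For the best $s$, the left side of the lemma is at most $\exp(2.6\sqrt y)^{2m}$. If $p\le13$ then $\exp(2.6\sqrt y)<1.4$, and if $p\ge17$ then $\exp(2.6\sqrt y)<14$. In both cases this is less than $0.9p$.

Suppose $y\ge1$, and take $s=2/(ym)$. The inequalities $u\exp(-u/2)\le1-\exp(-u)\le u$ give
\[
H(\exp(-s))\le s^{-2m}\frac{(2m)!}{(m!)^4}\exp(sm(m+1))\le y^{2m}\exp(2m)\exp(4m),
\]
where we used $(2m)!\le4^m(m!)^2$ and $m!\ge m^m\exp(-m)$. The left side of the lemma is then at most $(y\exp4)^{2m}\le(0.06\,\ell)^{2m}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rank}]
Let $x\in G$ and $W=x^{-1}V^-$. We have $\phi(xg_a)=1$ if and only if $L_a\oplus W=F^2$. Assume this holds for at least one $a$. Then $W+t^{-m}\cO^2=F^2$, and $W\cap t^{-m}\cO^2$ maps isomorphically onto a subspace of $E$ of dimension $2m$. For every $a$, the condition says that this subspace is a complement to the image of $L_a$. By Laplace expansion it reads $\vartheta(a)\ne0$, where $\vartheta$ is an $\F_q$-linear combination of minors. Thus
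\[
\phi(xg_a)=\vartheta(a)^{q-1}=\prod_{l=0}^{f-1}\bigl(\vartheta(a)^\ell\bigr)^{p^l}.
\]
Write $a_{i,l}$ for the function $a_i^{p^l}$ on $\F_q^{2m}$. The function $a\mapsto\phi(xg_a)$ lies in the span of the products
\begin{equation}\label{eq:products}
\prod_{l=0}^{f-1}\Psi_l(a_{0,l},\dots,a_{2m-1,l}),\qquad\Psi_l\in\mathcal M_{\delta_l}.
\end{equation}

By Lemma \ref{lem:hilbert}, the products with $\sum\delta_l\le\eta f\ell m^2$ span a space of dimension at most $\bigl(\exp(s\eta\ell m^2)H(\exp(-s))\bigr)^f$, for any $s>0$. By Lemma \ref{lem:estimate} this dimension is at most $(0.9p)^{2fm}\leq (cp)^{2fm}$.

The other products \eqref{eq:products} are combinations of monomials $\prod a_{i,l}^{k_{i,l}}$ with
\begin{equation}\label{eq:low}
\sum_{i,l}i\,k_{i,l}\le(1-\eta)f\ell m^2.
\end{equation}
Replacing $a_{i,l}^p$ by $a_{i,l+1}$ changes no function and preserves \eqref{eq:low}. So we may assume $0\le k_{i,l}\le\ell$. To count these monomials, view the $2fm$ exponents as independent random variables, uniform on $\{0,\dots,\ell\}$. The left side of \eqref{eq:low} has mean $f\ell(m^2-m/2)$. As $m\ge1/\eta$, this exceeds the right side by at least $\tau=\eta f\ell m^2/2$. The squares of the lengths of the ranges of the summands add up to at most $\Sigma=8f\ell^2m^3/3$. By Hoeffding's inequality \cite[Theorem 2]{Hoe}, the probability of \eqref{eq:low} is at most
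\[
\exp(-2\tau^2/\Sigma)=\exp(-3\eta^2fm/16)=c^{2fm}.
\]
So there are at most $(cp)^{2fm}$ such monomials. Adding the two bounds proves the proposition.
\end{proof}

\subsection{An irreducible subquotient}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Put $z=\mathrm{diag}(t,t^{-1})$. For $g\in Kz^mK$ we have $g\cO^2=t^m\cO^2+\cO t^{-m}v$, for a vector $v\in\cO^2$ with one coordinate equal to $1$. So $g\cO^2$ is some $L_a$, or the image of some $L_a$ by the Weyl element of $K$. Therefore
\[
\dim\langle G_{\le n}\phi\rangle\le1+2\sum_{1\le m\le n/2}r_m.
\]
Every finite subset of $\Pi$ lies in $\langle G_{\le n'}\phi\rangle$ for some $n'$. Proposition \ref{prop:rank} gives
\[
\gamma^+(\Pi)\le\log_p(cp)\le1-10^{-8}/\log p.
\]

It remains to find a non-trivial irreducible subquotient of $\Pi$. Let $\mathcal I$ be the augmentation ideal of $R[G]$. As $K$ and $z$ generate $G$, the subrepresentation $\mathcal I\Pi$ is generated by $z\phi-\phi$. This vector is non-zero, since $\phi(z)=0$ and $\phi(1)=1$. So $\mathcal I\Pi$ has an irreducible quotient $\pi$. As $G$ is perfect we have $\mathcal I^2=\mathcal I$, so $\pi$ is not trivial.
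\end{proof}

\begin{question}
For which pairs $(\mathbf G,p)$ does the exact inequality $d^-(\pi)\ge D$ hold for all non-trivial admissible $\pi$? The construction of \S\ref{S:spin} depends on the special isogeny in characteristic $2$. We have no counter-example in type $A$, nor for odd $p$.
\end{question}

\end{document}
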